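\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\veps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[On the entropy of typical maximizing measures]{On the entropy of typical maximizing measures for subshifts with specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maximizing measure of a continuous function is an invariant probability measure which gives it the largest possible integral. For chaotic systems, the maximizing measures of a typical regular function are conjectured to have zero entropy. This is known for subshifts of finite type and for beta-shifts. We determine what happens for subshifts with the specification property, endowed with the standard metric of parameter $\theta$. For an open and dense set of Lipschitz functions, every maximizing measure has entropy less than $\log(1/\theta)$. Conversely, every value in $[0,\log(1/\theta))$ is attained on an open set of functions, for a suitable subshift. Thus the conjecture fails in every H\"older class. We show that it holds, both generically and in the sense of prevalence, for every summable modulus of continuity which does not decay exponentially.
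\end{abstract}

\maketitle

\section{Introduction and main results}

Let $A$ be an alphabet of $m\ge2$ letters and let $\sigma$ be the shift on the space of infinite words $x=x_0x_1\ldots$ over $A$. Let $X$ be a subshift, that is, a nonempty closed set with $\sigma(X)=X$. We write $\cL(X)$ for the set of its finite factors, $[w]$ for the cylinder of a word $w$, and $\cM(X)$ for the set of invariant Borel probability measures on $X$. The entropy of $\mu$ in $\cM(X)$ is denoted by $h(\mu)$. For a continuous real function $f$ on $X$, set
$$
S_nf=\sum_{i=0}^{n-1}f\circ\sigma^i,\qquad \beta(f)=\max_{\mu\in\cM(X)}\int f\,d\mu .
$$
A measure which attains this maximum is called a \emph{maximizing measure} of $f$.

A \emph{modulus} is a non-increasing summable sequence $\omega=(\omega_k)_{k\ge0}$ of positive numbers. Let $|f|_\omega$ be the least constant $c$ such that, for every $k\ge0$, we have $|f(x)-f(y)|\le c\,\omega_k$ whenever $x$ and $y$ have the same first $k$ letters. The functions with $|f|_\omega<\infty$ form a Banach space $C_\omega(X)$ for the norm $\|f\|_\infty+|f|_\omega$. When $\omega_k=\theta^k$ with $0<\theta<1$, this is the space $\Lip_\theta(X)$ of Lipschitz functions for the metric
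$$
d_\theta(x,y)=\theta^{\min\{i\,:\,x_i\ne y_i\}}.
$$
Following \cite{HSY92}, a Borel subset of $C_\omega(X)$ is \emph{prevalent} if there is a random function $g$, with compactly supported law, such that, for every $f$, the function $f+g$ lies in this subset almost surely.

In 1996 Hunt and Ott \cite{HO96} conjectured, on numerical grounds, that the maximizing measures of chaotic systems are typically periodic; see also Yuan and Hunt \cite{YH99}. For subshifts of finite type, Morris \cite{Mo08} proved in 2008, using a closing lemma of Bressaud and Quas \cite{BQ07}, that the maximizing measures of a generic Lipschitz function have zero entropy. Contreras \cite{Co16} then established generic periodicity, and Hao, Koval and Li \cite{HKL26} have recently shown that periodicity is prevalent. In 2018 Bochi \cite{Bo18} proposed the general conjecture that, for chaotic systems and typical regular functions, maximizing measures have low complexity. Its strong form asks for periodicity and its weak form for zero entropy.

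A classical way to express chaos without a Markov structure is Bowen's specification property \cite{Bow71}. The subshift $X$ has \emph{specification} if there is an integer $N$ such that, for all $u,v$ in $\cL(X)$, some word $w$ of length $N$ satisfies $uwv\in\cL(X)$. Huang, Jenkinson, Xu and Zhang \cite{HJXZ26a} extended typical periodicity to many subshifts and gave a counterexample without specification. In \cite{HJXZ26b} they showed that the strong form fails for Sturmian beta-shifts, which have specification, while the weak form holds for every beta-shift. This leaves open whether specification implies the weak form, or indeed any restriction on the entropy of typical maximizing measures.

Our first result gives such a restriction. It depends only on the decay rate
$$
\gamma(\omega)=\liminf_{k\to\infty}\frac1k\log\frac1{\omega_k}.
$$

\begin{thm}\label{thm1}
Let $X$ be a subshift with specification and let $\omega$ be a modulus. The set of functions in $C_\omega(X)$ all of whose maximizing measures have entropy at most $\gamma(\omega)$ is residual and prevalent.
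\end{thm}

For Lipschitz functions we have $\gamma(\omega)=\log(1/\theta)$. Our main theorem shows that this value is generically excluded, and that no smaller one is.

\begin{thm}\label{thm2}
Let $0<\theta<1$.
\begin{enumerate}
\item[(i)] For every subshift $X$ with specification, the set of functions in $\Lip_\theta(X)$ all of whose maximizing measures have entropy less than $\log(1/\theta)$ is open and dense.
\item[(ii)] Let $0\le h<\min\{\log m,\log(1/\theta)\}$. There exist a subshift $X$ with specification over $m$ letters, a measure $\mu$ in $\cM(X)$ of entropy $h$, and a nonempty open subset of $\Lip_\theta(X)$ every element of which has $\mu$ as its unique maximizing measure.
\end{enumerate}
\end{thm}

The Hausdorff dimension of an ergodic measure $\mu$ for the metric $d_\theta$ is equal to $h(\mu)/\log(1/\theta)$. So, under specification, generic maximizing measures have dimension less than one, and every dimension less than one occurs. Assertion (ii) holds for every modulus, with $\gamma(\omega)$ in place of $\log(1/\theta)$; see Proposition~\ref{prop:example}. This gives the following summary.

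\begin{coro}\label{cor}
{\rm (a)} Let $0<\theta<1$. The numbers $h$ such that, on some subshift $X$ with specification, a non-meagre set of functions in $\Lip_\theta(X)$ have a maximizing measure of entropy $h$ form exactly the interval $[0,\log(1/\theta))$.

{\rm (b)} Let $\omega$ be a modulus. The maximizing measures of a generic function in $C_\omega(X)$ have zero entropy for every subshift $X$ with specification if and only if $\gamma(\omega)=0$.
\end{coro}

For instance, zero entropy is typical for $\omega_k=e^{-\sqrt k}$ and for $\omega_k=(k+1)^{-2}$. Our upper bounds concern the entropy of the measure, not the topological entropy of its support. We do not know whether the strict inequality in Theorem~\ref{thm2} is also prevalent.

Theorem~\ref{thm1} is proved in Section~\ref{sec2}, by adding small rewards on random cylinders. In Section~\ref{sec3} we construct subshifts of prescribed entropy along which words are very evenly distributed, and we deduce the examples. Section~\ref{sec4} completes the proof of Theorem~\ref{thm2}. It rests on Proposition~\ref{prop:critical}, a result on irregularities of distribution at the critical entropy.

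\section{A typical maximizing measure has entropy at most $\gamma(\omega)$}\label{sec2}

We use the following standard facts; see \cite{Wa82}. The entropy is affine and upper semicontinuous on the compact convex set $\cM(X)$. For a probability measure $\lambda$ on $X$, let $H_k(\lambda)$ be the entropy of the partition into cylinders of length $k$. If $\lambda$ is invariant, then $H_{k+1}(\lambda)-H_k(\lambda)$ decreases to $h(\lambda)$, and thus $H_k(\lambda)\ge k\,h(\lambda)$.

We write $|f|$ for $|f|_\omega$ and put $\Omega=\sum_{k\ge0}\omega_k$. For $t\ge0$, set
$$
E_t=\{f\in C_\omega(X): f \text{ has a maximizing measure of entropy at least } t\}.
$$
By compactness and upper semicontinuity, $E_t$ is closed. Specification enters our upper bounds only through the next, well-known, observation.

\begin{lem}\label{lem:spec}
If $X$ has specification, there is a constant $C_0>0$ such that
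$$
S_nf(x)\le n\beta(f)+C_0|f|,\qquad\text{for } f\in C_\omega(X),\ x\in X,\ n\ge1.
$$
\end{lem}

\begin{proof}
Let $u$ be the prefix of $x$ of length $n$. Repeated use of specification gives a point $y=uw_1uw_2\ldots$ of $X$, where every $w_j$ has length $N$. Let $\nu\in\cM(X)$ be a limit point of the empirical measures of $y$ at the times $j(n+N)$. Adding a constant to $f$, we may assume that $\int f\,d\nu=0$. Then $\beta(f)\ge0$ and $\|f\|_\infty\le\omega_0|f|$. For every $j\ge0$, we have
$$
S_nf(x)\le S_{n+N}f\bigl(\sigma^{j(n+N)}y\bigr)+(\Omega+N\omega_0)|f|.
$$
Averaging over $j$ and passing to the limit gives the lemma with $C_0=\Omega+N\omega_0$.
\end{proof}

The second lemma says that a large family of words contains a word which often meets a sparse random set of letters. The counting step is a variant of the Sauer--Shelah bound for trees.

\begin{lem}\label{lem:mark}
Let $\cB$ be an alphabet of $M$ letters and let $\ell,r,L,D$ be positive integers with $D\ge rL$. Let $\cF\subset\cB^\ell$ satisfy $\#\cF>D^\ell M^{r-1}$. Mark the letters of $\cB$ independently, each with probability $s$. Then, with probability at least $1-r(1-s)^L$, some word of $\cF$ has a marked letter in at least $r$ positions.
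\end{lem}

\begin{proof}
For a family $\cF$ and a word $p$, put $\cF_p=\{z: pz\in\cF\}$. We say that $\cF$ is \emph{$0$-branching} if it is nonempty. We say that it is \emph{$(j+1)$-branching} if there are a word $p$ and $D$ distinct letters $b$ for which $\cF_{pb}$ is $j$-branching.

We claim that a family $\cF\subset\cB^\ell$ which is not $(j+1)$-branching has at most $D^\ell M^j$ elements. This is clear for $\ell=0$, and we use induction on $\ell$. None of the families $\cF_b$, $b\in\cB$, is $(j+1)$-branching, and at most $D-1$ of them are $j$-branching. The others have at most $D^{\ell-1}M^{j-1}$ elements (they are empty if $j=0$). Hence
$$
\#\cF\le(D-1)D^{\ell-1}M^j+M\cdot D^{\ell-1}M^{j-1}=D^\ell M^j.
$$

The family of the lemma is therefore $r$-branching. Take $p$ and $D$ letters as in the definition and inspect $L$ of these letters. If one of them, say $b$, is marked, we continue with the $(r-1)$-branching family $\cF_{pb}$. Since $D\ge rL$, at each of the $r$ steps we can inspect $L$ letters which have not been inspected before. Each step thus fails with conditional probability $(1-s)^L$. If no step fails, we get the required word.
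\end{proof}

As in \cite{BZ16,HKL26}, our random perturbation is a series of cylinder functions. We reveal it in many rounds, following the sprinkling method of random graph theory.

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume that $\gamma=\gamma(\omega)$ is finite. For $k\ge1$, set $J_k=k^3$ and $a_k=\omega_kk^{-5}$. Consider independent random variables
$$
\tau_k,\qquad \xi_{k,i,w}\qquad(k\ge1,\ 1\le i\le J_k,\ w\in A^k),
$$
where $\tau_k$ is uniform on $\{0,\ldots,J_k-1\}$, and $\xi_{k,i,w}$ equals $1$ with probability $1/J_k$ and $0$ otherwise. Put
$$
g_{k,j}=a_k\sum_{i=1}^j\sum_{w\in A^k}\xi_{k,i,w}\one_{[w]}\quad(0\le j\le J_k),\qquad g=\sum_{k\ge1}g_{k,\tau_k}.
$$
The function $g_{k,j}$ depends on $k$ letters and takes its values in $[0,\omega_kk^{-2}]$, so $|g_{k,j}|\le k^{-2}$. Hence the series converges in $C_\omega(X)$, uniformly in the random variables, and the law of $g$ has compact support.

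Fix $f$ in $C_\omega(X)$ and $t>\gamma$. We will prove that
\begin{equation}\label{eq:goal}
\bP(f+g\in E_t)=0.
\end{equation}
This implies that $E_t$ has empty interior, since otherwise finitely many of its translates would cover the support of the law of $g$. The theorem then follows by taking the union of the closed sets $E_t$ over the rational numbers $t>\gamma$.

We may assume that $t\le\log m$. Write $t=\gamma+5\veps$ and set
$$
\eta=\frac{\veps}{\log m},\qquad C=C_0(|f|+2).
$$
There are arbitrarily large $k$ with $\omega_k\ge e^{-(\gamma+\veps)k}$. Take one of them, large in terms of the constants above, and put
$$
J=J_k,\quad \ell=\lceil e^{(\gamma+2\veps)k}\rceil,\quad n=k\ell,\quad D=\lceil e^{(\gamma+3\veps)k}\rceil,\quad r=\lfloor\eta\ell/2\rfloor .
$$
For $0\le j\le J$, let
$$
F_j=f+g_{k,j}+\sum_{k'\ne k}g_{k',\tau_{k'}}.
$$
Then $F_0\le F_1\le\cdots\le F_J$, $|F_j|\le|f|+2$, and $f+g=F_{\tau_k}$.

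We first bound the total increase of $\beta(F_j)$. The variable $T_w=\sum_{i=1}^J\xi_{k,i,w}$ satisfies $\bE\,2^{T_w}=(1+1/J)^J\le e$. By Jensen's inequality,
\begin{equation}\label{eq:total}
\bE\bigl(\beta(F_J)-\beta(F_0)\bigr)\le a_k\,\bE\max_wT_w\le a_k\log_2(em^k)\le3a_kk\log_2m.
\end{equation}

Next, let $j<J$, condition on $F_j$, and suppose that $F_j$ has a maximizing measure $\mu$ with $h(\mu)\ge t$. By Lemma~\ref{lem:spec}, the function $Y=n\beta(F_j)+C-S_nF_j$ is nonnegative. Its integral for $\mu$ is $C$, so $\mu(Y>C/\eta)\le\eta$. Let $\cF$ be the set of prefixes of length $n$ of the points at which $Y\le C/\eta$. We have
$$
nt\le H_n(\mu)\le\log2+\log\#\cF+\eta n\log m,
$$
that is, $\#\cF\ge\frac12e^{(\gamma+4\veps)n}$. View $\cF$ as a family of words of length $\ell$ over $\cB=A^k$. Since $k$ is large,
$$
D^\ell m^{kr}\le2^\ell e^{(\gamma+7\veps/2)n}<\#\cF,\qquad rk^5\le D,\qquad r(1-k^{-3})^{k^5}\le\tfrac12 .
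$$
We apply Lemma~\ref{lem:mark} with $L=k^5$, the block $w$ being marked when $\xi_{k,j+1,w}=1$. These marks are independent of $F_j$. With conditional probability at least $1/2$, we get a point $x$ with $Y(x)\le C/\eta$ and $S_nF_{j+1}(x)\ge S_nF_j(x)+a_kr$. Lemma~\ref{lem:spec} for $F_{j+1}$ then yields
$$
n\beta(F_{j+1})-n\beta(F_j)\ge a_kr-\frac C\eta\ge\frac{a_k\eta\ell}4,
$$
where the last inequality holds because $a_k\ell\ge k^{-5}e^{\veps k}$ is large.

As the increments of $\beta(F_j)$ are always nonnegative, we have shown that
$$
\bE\bigl(\beta(F_{j+1})-\beta(F_j)\bigr)\ge\frac{a_k\eta}{8k}\,\bP(F_j\in E_t).
$$
Summing over $j$ and using \eqref{eq:total}, we obtain
$$
\bP(f+g\in E_t)=\frac1J\sum_{j=0}^{J-1}\bP(F_j\in E_t)\le\frac{24\log_2m}{\eta k}.
$$
Letting $k$ tend to infinity proves \eqref{eq:goal}.
\end{proof}

\section{Subshifts with bounded Birkhoff sums}\label{sec3}

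We use nested families of blocks, as in Grillenberger's construction of strictly ergodic subshifts of given entropy \cite{Gr73}. A word of exponential complexity in which every factor has bounded discrepancy was constructed by Espinoza, Popoli and Stipulanti \cite{EPS26}. Here we need the discrepancy of the factors of length $k$ to grow hardly faster than their number.

\begin{prop}\label{prop:balanced}
Let $0\le h<h'<\log m$. There exist a subshift $Z$ over $A$ with a unique invariant measure $\mu$, of entropy $h$, and a constant $C$ such that
\begin{equation}\label{eq:balanced}
\sum_{w\in A^k}\bigl|S_n\one_{[w]}(x)-n\mu[w]\bigr|\le Ce^{h'k},\qquad\text{for } x\in Z,\ n\ge1,\ k\ge1.
\end{equation}
\end{prop}

\begin{proof}
Fix $h_1$ with $h<h_1<h'$, and set
$$
b_j=\bigl\lceil\exp\bigl((h+1/j)2^j\bigr)\bigr\rceil,\qquad k_j=\lfloor (j\log2)/h'\rfloor .
$$
Choose $j_0\ge1$ with $b_{j_0}\le\exp(h_12^{j_0})$, and a set $\cW_{j_0}$ of $b_{j_0}$ words of length $2^{j_0}$. The number $P(k)$ of words of length $k$ which occur in concatenations of elements of $\cW_{j_0}$ satisfies
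$$
P(k)\le2^{j_0}\,b_{j_0}^{\,2+k2^{-j_0}}=O(e^{h_1k}).
$$
In particular $P(k_j)=O(2^{jh_1/h'})$. Hence there is $j_1>j_0$ such that, for $j\ge j_1$,
\begin{equation}\label{eq:types}
1\le k_j\le2^j\qquad\text{and}\qquad m^{k_j}(2^j+1)^{P(k_j)}\le\exp\Bigl(\frac{2^j}{j(j-1)}\Bigr).
\end{equation}

For $j>j_0$ we choose inductively a set $\cW_j$ of $b_j$ words among the $b_{j-1}^2$ concatenations of two elements of $\cW_{j-1}$. For $j<j_1$ the choice is arbitrary. Let $j\ge j_1$. The \emph{type} of such a concatenation $u$ consists of its prefix of length $k_j$ and, for each $w$ in $A^{k_j}$, of the number of occurrences of $w$ in $uu$ which start in the first copy of $u$. By \eqref{eq:types}, some type is shared by at least
$$
\exp\Bigl(\Bigl(h+\frac1{j-1}\Bigr)2^j-\frac{2^j}{j(j-1)}\Bigr)=\exp\Bigl(\Bigl(h+\frac1j\Bigr)2^j\Bigr)
$$
words. We take for $\cW_j$ a set of $b_j$ words of this type.

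Let $Z_j$ be the set of all shifts of infinite concatenations of elements of $\cW_j$. These subshifts decrease, and $Z_j$ has topological entropy $2^{-j}\log b_j$. Their intersection $Z$ is thus a subshift of topological entropy $h$.

Let $j\ge j_1$ and let $w$ be a word of length $k\le k_j$. The words of $\cW_j$ have the same type, and in particular the same prefix of length $k_j$. So, in any infinite concatenation of them, the number of occurrences of $w$ which start in a given block is a constant $c_j(w)$. A prefix of a point $x$ of $Z$ consists of complete blocks and at most two incomplete ones, whence
$$
\sum_{w\in A^k}\bigl|S_n\one_{[w]}(x)-n2^{-j}c_j(w)\bigr|\le4\cdot2^j .
$$
Consequently every $\mu$ in $\cM(Z)$ satisfies $\mu[w]=2^{-j}c_j(w)$. There is thus only one such measure, and $h(\mu)=h$ by the variational principle. Taking $j=\max\{j_1,\lceil h'k/\log2\rceil\}$, we get \eqref{eq:balanced}.
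\end{proof}

We now enlarge $Z$ to a subshift with specification, in which leaving $Z$ has a fixed cost. The use of a marker for this purpose is in the spirit of the magic Morse shift of \cite{HJXZ26a}.

\begin{prop}\label{prop:example}
Let $\omega$ be a modulus and let $0\le h<\min\{\log m,\gamma(\omega)\}$. There exist a subshift $X$ over $A$ with specification and a measure $\mu$ of entropy $h$ which is the unique maximizing measure of every function in a nonempty open subset of $C_\omega(X)$.
\end{prop}

\begin{proof}
Take $h'$ with $h<h'<\min\{\log m,\gamma(\omega)\}$, and let $Z$, $\mu$, $C$ be given by Proposition~\ref{prop:balanced}. Since $h<\log m$, there is a word $v$, of length $\ell$ say, which is not in $\cL(Z)$. Call \emph{complete} the words
$$
v\,u_1\,v\,u_2\ldots v\,u_r\,v,\qquad r\ge0,
$$
where the $u_i$ are possibly empty words of $\cL(Z)$. The factors of complete words can be extended on both sides, so they form the language of a subshift $X$, which contains $Z$.

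Every $y$ in $\cL(X)$ lies in a complete word $sys'$ with $s$ and $s'$ of length at most $\ell$. Indeed, start from any complete word containing $y$. If $y$ ends inside one of the displayed copies of $v$, cut after this copy. If it ends inside some $u_i$, cut after $y$ and append $v$. Then proceed likewise on the left. Moreover, $czc'$ is complete whenever $c,c'$ are complete and $z\in\cL(Z)$. As $z$ may have any length, $X$ has specification with $N=2\ell$.

Let $g$ be in $C_\omega(X)$, with $\int g\,d\mu=0$. Let $g_k(x)$ be the minimum of $g$ on the cylinder of length $k$ containing $x$. Then $g_0$ is constant, $g_k$ tends uniformly to $g$, and $g_k-g_{k-1}$ depends on $k$ letters and is bounded by $\omega_{k-1}|g|$. By \eqref{eq:balanced},
$$
|S_ng(x)|\le C'|g|\quad\text{for } x\in Z,\ n\ge1,\qquad\text{where } C'=C\sum_{k\ge1}\omega_{k-1}e^{h'k}.
$$
This series converges because $h'<\gamma(\omega)$.

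Now let $x$ be in $X$ and put $R=S_n\one_{[v]}(x)$. The prefix of $x$ of length $n$ splits into at most $R+2$ factors of $v$ and at most $R+3$ words of $\cL(Z)$. In absolute value, a piece of the first kind contributes at most $\ell\omega_0|g|$ to $S_ng(x)$, and a piece of the second kind at most $(C'+\Omega)|g|$. Setting $C''=C'+\Omega+\ell\omega_0$, we get
$$
|S_ng|\le C''|g|\,\bigl(S_n\one_{[v]}+3\bigr)\qquad\text{on } X.
$$
Integrate with respect to $\nu\in\cM(X)$, divide by $n$ and let $n$ tend to infinity. Since constants can be added to $g$, this gives
$$
\Bigl|\int g\,d\nu-\int g\,d\mu\Bigr|\le C''|g|\,\nu[v],\qquad\text{for every } g\in C_\omega(X).
$$
In particular, $\nu[v]>0$ for $\nu\ne\mu$, while $\mu[v]=0$. If $f=-\one_{[v]}+g$ with $|g|<1/C''$, then
$$
\int f\,d\mu-\int f\,d\nu\ge(1-C''|g|)\,\nu[v]>0,\qquad\text{for } \nu\ne\mu .
$$
These functions $f$ form the required open set.
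\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

From now on, $\omega_k=\theta^k$ and $\gamma=\log(1/\theta)$, so that $|f|$ is the Lipschitz constant of $f$. We write
$$
e_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^ix},\qquad W(\lambda,\nu)=\sup_{|g|\le1}\Bigl(\int g\,d\lambda-\int g\,d\nu\Bigr)
$$
for the empirical measures and the Wasserstein distance. By the Kantorovich--Rubinstein theorem \cite{Vi09}, $W(\lambda,\nu)$ is also the minimum of the mean of $d_\theta$ over the couplings of $\lambda$ and $\nu$. The set
$$
K=\{\nu\in\cM(X): h(\nu)\ge\gamma\}
$$
is compact and convex. We state the key proposition and derive the theorem from it. The rest of the section contains its proof.

\begin{prop}\label{prop:critical}
Let $X$ be any subshift and let $\mu\in\cM(X)$ have entropy $\gamma$. Set
$$
Y_n(x)=n\min_{\nu\in K}W(e_n(x),\nu).
$$
Then the sequence $\bigl(\int Y_n\,d\mu\bigr)_{n\ge1}$ is unbounded.
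\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assertion (ii) is a case of Proposition~\ref{prop:example}. For (i), we have to show that the closed set $E_\gamma$ has empty interior. Suppose not. By Theorem~\ref{thm1}, some interior point $f$ of $E_\gamma$ has a maximizing measure $\mu$ of entropy exactly $\gamma$. Since constants do not affect maximizing measures, there is $\veps>0$ such that $f+g\in E_\gamma$ whenever $|g|\le\veps$. For such $g$ we have
$$
\beta(f+g)=\max_{\nu\in K}\int(f+g)\,d\nu\le\beta(f)+\max_{\nu\in K}\int g\,d\nu .
$$
Put $C=C_0(|f|+\veps)$. Lemma~\ref{lem:spec}, applied to $f+g$, gives
$$
n\min_{\nu\in K}\Bigl(\int g\,de_n(x)-\int g\,d\nu\Bigr)\le n\beta(f)+C-S_nf(x).
$$
We take the supremum over the convex set $\{|g|\le\veps\}$. The expression in parentheses is affine and continuous in each of $g$ and $\nu$, and $K$ is compact and convex. The minimax theorem \cite{Si58} therefore allows us to exchange the supremum and the minimum, and we get
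$$
\veps Y_n\le n\beta(f)+C-S_nf .
$$
Hence $\int Y_n\,d\mu\le C/\veps$ for every $n$, which contradicts Proposition~\ref{prop:critical}.
\end{proof}

We turn to the proposition. The symbol $\bE$ now denotes the integral over $x$ with respect to $\mu$. We argue by contradiction and assume, until the end of the paper, that
\begin{equation}\label{eq:hyp}
h(\mu)=\gamma\qquad\text{and}\qquad\bE\,Y_n\le C_1\quad\text{for } n\ge1.
\end{equation}
We will see that words of length $k$ then seldom repeat within $\theta^{-k}$ steps, and that the letters which follow a given word are very evenly distributed. Positive entropy forces larger fluctuations than these two facts allow.

For $k\ge1$, put $\ell=\lceil\theta^{-k}\rceil$ and $w_i=x_i\ldots x_{i+k-1}$. We cut the nonnegative integers into the windows $I_j=\{j\ell,\ldots,(j+1)\ell-1\}$. For $i$ in $I_j$, let $R_i$ be the number of $i'$ in $I_j$ with $w_{i'}=w_i$.

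\begin{lem}\label{lem:spread}
Set $C_2=2\log2+C_1\gamma^{-1}\log(2m)$. For $k\ge1$ and $j\ge0$, we have
$$
\bE\sum_{i\in I_j}\log R_i\le C_2\ell .
$$
\end{lem}

\begin{proof}
By invariance we may take $j=0$. Fix $x$ and choose $\nu$ in $K$ with $\ell\,W(e_\ell(x),\nu)=Y_\ell(x)$. Let $(y,y')$ be an optimal coupling of $e_\ell(x)$ and $\nu$. From the prefix of $y'$ of length $k$, delete its longest common prefix with $y$, and call the remaining word $s$. If its length $|s|$ is positive, then
$$
\gamma|s|\le\theta^{-|s|}=\theta^{-k}d_\theta(y,y').
$$
So the mean of $|s|$ is at most $Y_\ell(x)/\gamma$. The weights $\frac12(2m)^{-|s|}$ form a probability vector on the set of finite words. By Gibbs' inequality, the entropy of the random word $s$ is thus at most $\log2+Y_\ell(x)\gamma^{-1}\log(2m)$. The first $k$ letters of $y'$ are determined by $s$ and the first $k$ letters of $y$. Therefore
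$$
k\gamma\le H_k(\nu)\le H_k(e_\ell(x))+\log2+Y_\ell(x)\gamma^{-1}\log(2m).
$$
On the other hand,
$$
H_k(e_\ell(x))=\log\ell-\frac1\ell\sum_{i\in I_0}\log R_i\qquad\text{and}\qquad\log\ell\le k\gamma+\log2 .
$$
It remains to integrate over $x$ and to use \eqref{eq:hyp}.
\end{proof}

Let $\eta>0$. Since $h(\mu)=\gamma$, there are an integer $r\ge1$ and positive probability vectors $q(\cdot\mid w)$ on $A$, for $w\in A^r$, such that
\begin{equation}\label{eq:psi}
\int\psi\,d\mu\le\gamma+\eta^2,\qquad\text{where } \psi(x)=-\log q(x_r\mid x_0\ldots x_{r-1}).
\end{equation}
It suffices to take the conditional law of $x_r$ given $x_0\ldots x_{r-1}$, for $r$ large, and to mix it with a small multiple of the uniform law. For a longer word $w$, we define $q(\cdot\mid w)$ by means of its last $r$ letters. For $k\ge r$ and a probability measure $\lambda$ on $X$, put
$$
Q_k(\lambda)=\sum_{w\in A^k}\sum_{a\in A}\bigl|\lambda[wa]-q(a\mid w)\lambda[w]\bigr|.
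$$
If $\nu$ is invariant, the mean relative entropy of its conditional law of $x_k$ given $x_0\ldots x_{k-1}$, with respect to $q$, is $\int\psi\,d\nu-(H_{k+1}(\nu)-H_k(\nu))$. Pinsker's inequality \cite{CT06} bounds the squared $\ell^1$-distance of two probability vectors by twice their relative entropy. With Jensen's inequality, it gives
\begin{equation}\label{eq:pinsker}
Q_k(\nu)^2\le2\Bigl(\int\psi\,d\nu-\gamma\Bigr),\qquad\text{for } \nu\in K,\ k\ge r.
\end{equation}

For $w\in A^k$, $a\in A$ and $n\ge0$, define
$$
\Delta_n(w,a)=\sum_{0\le i<n,\ w_i=w}\bigl(\one_{\{x_{i+k}=a\}}-q(a\mid w)\bigr),\qquad\|\Delta_n\|=\sum_{w,a}|\Delta_n(w,a)|.
$$

\begin{lem}\label{lem:small}
If $k$ is large enough in terms of $\eta$, $q$ and $C_1$, then
$$
\bE\,\|\Delta_{j\ell}\|\le(4C_1+2\eta j)\ell,\qquad\text{for } j\ge0.
$$
\end{lem}

\begin{proof}
Let $j\ge1$ and $n=j\ell$. Note that $\|\Delta_n\|=nQ_k(e_n(x))$. Choose $\nu$ in $K$ with $nW(e_n(x),\nu)=Y_n(x)$. A function of the first $k+1$ letters with values $\pm1$ has Lipschitz constant at most $2\theta^{-k}\le2\ell$. Hence
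$$
Q_k(e_n(x))-Q_k(\nu)\le2\sum_{u\in A^{k+1}}\bigl|e_n(x)[u]-\nu[u]\bigr|\le\frac{4\ell\,Y_n(x)}n .
$$
Furthermore, by \eqref{eq:pinsker},
$$
Q_k(\nu)^2\le2\Bigl(\frac{S_n\psi(x)+|\psi|\,Y_n(x)}n-\gamma\Bigr).
$$
Using \eqref{eq:hyp}, \eqref{eq:psi} and Jensen's inequality, we deduce that
$$
\bE\,\|\Delta_n\|\le4C_1\ell+n\sqrt{2\eta^2+2C_1|\psi|/n}.
$$
The square root is at most $2\eta$ as soon as $\ell\ge C_1|\psi|/\eta^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
For a probability vector $p$ on $A$, let $H(p)$ be its entropy and let $V(p)=\sum_ap(a)(1-p(a))$, which lies in $[0,1]$. Since $H$ vanishes wherever $V$ does, compactness gives a constant $c>0$ such that $H\le\gamma/2+cV$. Let $p_i$ be the conditional law of $x_i$ given $x_0\ldots x_{i-1}$, under $\mu$. We have $\bE\,H(p_i)\ge\gamma$, and thus
\begin{equation}\label{eq:variance}
\bE\,V(p_i)\ge\kappa:=\frac{\gamma}{2c},\qquad\text{for } i\ge0.
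\end{equation}

We fix the parameters in the following order. First we take an integer $M\ge2$ with
$$
\frac{C_2}{\log M}+\frac{4C_1+2}M\le\frac\kappa2,
$$
and we put $T=M^2+M+1$. Then we take an integer $J>16T(C_1+1)/\kappa$, we put $\eta=1/J$, and we choose $r$ and $q$ as in \eqref{eq:psi}. Finally, we take $k\ge r$ so large that Lemma~\ref{lem:small} applies. It gives
\begin{equation}\label{eq:upper}
\bE\,\|\Delta_{j\ell}\|\le(4C_1+2)\ell,\qquad\text{for } 0\le j\le J.
\end{equation}

Call a time $i$ \emph{heavy} if $|\Delta_i(w_i,a)|>T-1$ for some letter $a$. Let $j<J$. By Lemma~\ref{lem:spread}, the expected number of $i$ in $I_j$ with $R_i>M$ is at most $C_2\ell/\log M$. If $i\in I_j$ is heavy and $R_i\le M$, then $|\Delta_{j\ell}(w_i,a)|>M^2$ for some $a$. At most $\|\Delta_{j\ell}\|/M^2$ words have this property, and each of them accounts for at most $M$ such times $i$. By \eqref{eq:upper} and the choice of $M$, we get
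\begin{equation}\label{eq:heavy}
\bE\,\#\{0\le i<J\ell: i\text{ is heavy}\}\le\frac{\kappa J\ell}2 .
\end{equation}

Set
$$
\varphi(s)=\begin{cases}s^2/(2T),&\text{if } |s|\le T,\\ |s|-T/2,&\text{if } |s|>T,\end{cases}
\qquad\Phi_i=\sum_{w,a}\varphi\bigl(\Delta_i(w,a)\bigr).
$$
The function $\varphi$ is convex, $|\varphi'|\le1$, and $\varphi(s)\le|s|$. From time $i$ to time $i+1$, only the entries $(w_i,a)$ of $\Delta_i$ change, by the amounts $\zeta_a=\one_{\{x_{i+k}=a\}}-q(a\mid w_i)$, which lie in $[-1,1]$. If $i$ is not heavy, these entries stay in $[-T,T]$, where $\varphi$ is quadratic. Using convexity at the heavy times, we obtain
$$
\Phi_{i+1}-\Phi_i\ge\sum_a\varphi'\bigl(\Delta_i(w_i,a)\bigr)\zeta_a+\frac{\one_{\{i\text{ not heavy}\}}}{2T}\sum_a\zeta_a^2 .
$$
Both $\Delta_i$ and $w_i$ are determined by $x_0\ldots x_{i+k-1}$. Given these letters, the conditional mean of $\zeta_a$ is $p_{i+k}(a)-q(a\mid w_i)$, and that of $\sum_a\zeta_a^2$ is at least $V(p_{i+k})$. Therefore, by \eqref{eq:variance},
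$$
\bE(\Phi_{i+1}-\Phi_i)\ge-Q_{i+k}(\mu)+\frac{\kappa-\mu(i\text{ is heavy})}{2T}.
$$
Since $\mu$ is in $K$, it follows from \eqref{eq:psi} and \eqref{eq:pinsker} that $Q_{i+k}(\mu)\le2\eta=2/J$. We sum over $0\le i<J\ell$ and use \eqref{eq:heavy} and the choice of $J$ to get
$$
\bE\,\|\Delta_{J\ell}\|\ge\bE\,\Phi_{J\ell}\ge\Bigl(\frac{\kappa J}{4T}-2\Bigr)\ell>(4C_1+2)\ell .
$$
This contradicts \eqref{eq:upper}, and the proposition is proved.
\end{proof}

\end{document}
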